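\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\vskip 8pt\noindent\underline{\bf #1}\par\nopagebreak\vskip 4pt}

\title[The shifted convolution L-function: a short proof]
{The shifted convolution L-function for Maass forms: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shifted convolution sums, Maass forms, Poincar\'e series, resolvent}
\subjclass[2020]{Primary 11F30, 11F72; Secondary 11F12, 11M41}

\begin{document}

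\begin{abstract}
To two Maass cusp forms for $\mathrm{SL}(2,\mathbb Z)$ with coefficients $C_1(n)$, $C_2(n)$, and to an integer $h\ge1$, Goldfeld, Hinkle and Hoffstein attach the series
\[
L_h(s)=\sum_{n\ne0,-h}C_1(n)C_2(n+h)\,|n(n+h)|^{-s/2}.
\]
We give a short proof of their theorem on its continuation to $\re(s)>0$, its growth in $s$ and $h$, and its residues. A resolvent estimate and a test function depending on $s$ replace both the bounds for triple products and the analysis of hypergeometric functions. The theorem is not correct as originally stated: for $\re(s)<\frac12$ an explicit multiple of the Rankin--Selberg series must be subtracted, and the gamma factor in the residues must be changed. We prove the corrected theorem with the original exponents, and show that $L_h(s)$ can indeed have poles at zeros of $\zeta(2s)$.
\end{abstract}

\maketitle

\section{\large\bf Introduction}

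Selberg \cite{Se} observed that if the Eisenstein series in the Rankin--Selberg method is replaced by a Poincar\'e series, one obtains the continuation of a Dirichlet series formed from the products $c_f(n)c_g(n+h)$ of coefficients of two holomorphic cusp forms. Good \cite{Go} obtained polynomial growth on vertical lines by estimating the triple products in the spectral expansion. Later treatments of the holomorphic case include those of Hoffstein and Hulse \cite{HH} and of Nordentoft, Petridis and Risager \cite{NPR}.

For Maass forms, unfolding yields the Dirichlet series only approximately. Jutila \cite{Ju} and Sarnak \cite{Sa} worked with such approximations in $\re(s)>\frac12$. Blomer and Harcos \cite{BH} avoided triple products by passing to the group $\mathrm{PGL}(2,\mathbb R)$. They found an exact spectral decomposition of a weighted series in the same half-plane, with growth $|s|^{22}$. Goldfeld, Hinkle and Hoffstein \cite{GHH} considered the larger region $\re(s)>0$ and gave much smaller exponents. Their argument combines a long study of hypergeometric integrals with the triple product bound of Bernstein and Reznikov \cite{BR1,BR2} and a lower bound for $L(1,\mathrm{Ad}\,\phi)$. Here we reach the same exponents without any of these three ingredients.

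Throughout, $s=\sigma+it$, $e(z)=e^{2\pi iz}$ and $\sigma_a(h)=\sum_{d\mid h}d^a$.

\begin{definition}{\bf (The cusp forms)}
For $j=1,2$ let
\[
\Phi_j(z)=\sum_{n\ne0}C_j(n)\,y^{\frac12}K_{i\mathfrak r_j}(2\pi|n|y)\,e(nx),\qquad \mathfrak r_j>0,
\]
be fixed Maass cusp forms for $\mathrm{SL}(2,\mathbb Z)$. Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of Maass cusp forms, each even or odd, with eigenvalues $\frac14+r_k^2$, $0<r_1\le r_2\le\cdots$, and with coefficients $c_k(n)$ in the same normalization.
\end{definition}

We take all these coefficients to be real, as is implicit in \cite{GHH}. Every eigenspace has a basis of this kind, and the series below is bilinear in $\Phi_1,\Phi_2$.

\begin{definition}{\bf (The exponent $\theta$)}
Let $\theta\ge0$ be such that the $h$-th Hecke eigenvalues of Maass cusp forms for $\mathrm{SL}(2,\mathbb Z)$ are $\ll_\eps h^{\theta+\eps}$. One may take $\theta=\frac7{64}$ \cite{KS}.
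\end{definition}

\begin{definition}{\bf (The functions $L_h$ and $L_h^\flat$)}\label{def:L}
For $h\ge0$ and $\sigma>1$ put
\[
L_h(s)=L_h(s,\Phi_1,\Phi_2)=\sum_{n\ne0,-h}C_1(n)C_2(n+h)\,|n(n+h)|^{-\frac s2}.
\]
Thus $L_0$ is the Rankin--Selberg series. For $h\ge1$, once these functions have been continued, we put
\[
L_h^\flat(s)=\begin{cases}L_h(s)&\sigma\ge\frac12,\\
L_h(s)-\kappa_h(s)L_0(s)&0<\sigma<\frac12,\end{cases}
\qquad\text{where}\quad \kappa_h(s)=\frac{\sigma_{1-2s}(h)}{\zeta(2s-1)}.
\]
\end{definition}

The following is Theorem 1.8 of \cite{GHH} in corrected form.

\begin{theorem}{\bf (Continuation, growth and residues)}\label{main}
Let $h\ge1$ and $\eps>0$.

{\rm(a)} The function $L_h(s)$ continues meromorphically to $\sigma>0$. Its poles in $\sigma\ge\frac12$ are simple and lie among the points $\frac12\pm ir_k$, and $L_h^\flat(s)$ is holomorphic in $0<\sigma<\frac12$.

{\rm(b)} If $|t|$ is large in terms of $\eps$ and $|s-(\frac12\pm ir_k)|>\eps$ for all $k$, then
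\[
L_h^\flat(s)\ll
\begin{cases}
h^{\frac12-\sigma+\theta+\eps}|s|^{\frac32-\sigma+\eps}+h^{1-\sigma+\eps}|s|^{1-\sigma+\eps}&\eps<\sigma\le\frac12,\\
h^{(2\theta+\eps)(1-\sigma+\eps)}|s|^{2(1-\sigma+\eps)}+h^{1-\sigma+\eps}|s|^{1-\sigma+\eps}&\frac12\le\sigma\le1+\eps,\\
1&1+\eps\le\sigma,
\end{cases}
\]
with a constant depending only on $\Phi_1,\Phi_2,\eps$.

{\rm(c)} For $r=\pm r_k$,
\[
\operatorname*{Res}_{s=\frac12+ir}L_h(s)=
\frac{4\pi^{\frac12}h^{-ir}\,\Gamma(ir)\,\Gamma\left(\frac12+ir\right)}
{\prod_{\pm,\pm}\Gamma\left(\frac14+\frac i2(r\pm\mathfrak r_1\pm\mathfrak r_2)\right)}\;
c_k(h)\,\big\langle\phi_k,\overline{\Phi_1}\Phi_2\big\rangle .
\]
If the eigenvalue is multiple, the right side is summed over the corresponding $k$.
\end{theorem}

In \cite{GHH}, parts (a) and (b) are asserted with $L_h$ in place of $L_h^\flat$. The two functions agree for $\sigma\ge\frac12$. They agree everywhere if $\Phi_1,\Phi_2$ have opposite parity, since then $L_0=0$. In general the original assertions are false, by (i) and (ii) below. Part (iii) gives a region in which the original bound survives.

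\begin{proposition}{\bf (The strip $0<\sigma<\frac12$)}\label{poles}
Let $h\ge1$.

{\rm(i)} For every nontrivial zero $\rho$ of $\zeta$ and every odd $\Phi_1\neq0$, there is an odd $\Phi_2$ such that $L_h(s)$ has a pole at $s=\rho/2$.

{\rm(ii)} If $\Phi_1=\Phi_2$ is a Hecke eigenform, then $L_h(s)$ has infinitely many poles in $\frac15<\sigma<\frac3{10}$.

{\rm(iii)} The bound of Theorem \ref{main}{\rm(b)} holds for $L_h(s)$ itself at those of its points where $|\zeta(2s)|\ge|s|^{-\frac12}$. On the Riemann hypothesis, this inequality holds whenever $|\sigma-\frac14|\ge\eps$ and $|t|$ is large.
\end{proposition}

\begin{remark}
The integral over the continuous spectrum in \cite[\S7]{GHH} is holomorphic on each side of the line $\sigma=\frac12$, but the two functions are not continuations of one another. Their difference produces $\kappa_hL_0$. For holomorphic forms such terms are well known; see \cite{HH} and \cite[\S2]{NPR}.

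When $\mathfrak r_1=\mathfrak r_2$, our residue agrees with the one computed in \cite[\S10]{GHH}, which is twice the one stated in Theorem 1.8 there. When $\mathfrak r_1\ne\mathfrak r_2$, the gamma quotient stated there is not symmetric in $\mathfrak r_1,\mathfrak r_2$, although the substitution $n\mapsto-n-h$ shows that $L_h$ is symmetric in two even forms. We do not revisit the applications in \cite{GHH}.
\end{remark}

\section{\large\bf Basic Notation}

Let $G=\mathrm{PSL}(2,\mathbb R)$, viewed as the real matrices of positive determinant modulo scalars. Let $\Gamma=\mathrm{PSL}(2,\mathbb Z)$, and let $\Gamma_\infty$ be the stabilizer of $\infty$. We write
\[
g=n(x)a(y)k(\vartheta)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y&0\\0&1\end{pmatrix}
\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix},\qquad z=g\cdot i=x+iy,
\]
with $\vartheta\in\mathbb R/\pi\mathbb Z$, and regard functions of $z$ as functions of $g$. Inner products and norms on $\Gamma\backslash G$ use the measure $dx\,dy\,d\vartheta/(\pi y^2)$. The Casimir operator is
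\[
\Delta=-y^2(\partial_x^2+\partial_y^2)+y\,\partial_x\partial_\vartheta .
\]
A function has weight $2m$ if it depends on $\vartheta$ through the factor $e^{2im\vartheta}$, and $F_m$ denotes the component of $F$ of weight $2m$.

Fix $0<\eta<\frac14$ and put
\[
S_\eta=\left\{s:\ \eta\le\sigma\le1+\eta,\ \ |\sigma-\tfrac12|\ge\eta\right\}.
\]
Implied constants may depend on $\Phi_1,\Phi_2,\eta$. The bound $\sum_{|n|\le N}C_j(n)^2\ll N$ and the Cauchy--Schwarz inequality give, uniformly in $h$,
\begin{equation}\label{RS}
\sum_{n\ne0,-h}|C_1(n)C_2(n+h)|\,|n(n+h)|^{-\frac{1+\eta}2}\ll1 .
\end{equation}

\begin{definition}{\bf (Poincar\'e and Eisenstein series of weight $2m$)}
For $h\ge0$, $m\in\mathbb Z$ and $\sigma>1$, let
\[
P_{h,m}(g,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}p(\gamma g),\qquad p(g)=y^se(hz)e^{2im\vartheta},
\]
and $E_m=P_{0,m}$. We usually omit the variable $g$.
\end{definition}

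For $h\ge1$ and $1+\eta\le\sigma\le3$, the function $P_{h,m}(s)$ is bounded uniformly in $h,m,t$. Indeed, on the fundamental domain it is at most $y^\sigma e^{-2\pi y}+(E_0(z,\sigma)-y^\sigma)$. Unfolding shows that it is orthogonal to the constants.

\begin{definition}{\bf (The integral $Z_h(s,F)$)}
A smooth function $F$ on $\Gamma\backslash G$ is \emph{admissible} if every $\partial_\vartheta^jF$ decays faster than any power of $y$ as $y\to\infty$. For such $F$, and for $h\ge0$ and $\sigma>1$, put
\begin{equation}\label{Z}
Z_h(s,F)=\sum_{m\in\mathbb Z}\big\langle P_{h,m}(s),F\big\rangle
=\int_0^\infty\!\!\int_0^1y^se(hz)\,\overline{F(n(x)a(y))}\,\frac{dx\,dy}{y^2}.
\end{equation}
We form $Z_h^\flat$ from $Z_h$ and $Z_0$ by the rule in Definition \ref{def:L}.
\end{definition}

The second equality in \eqref{Z} follows by unfolding each term and summing the Fourier series $F=\sum F_m$. We shall use the following standard facts. For (A) and (C) see \cite{Ro} and \cite[\S\S4--7]{DFI}.

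\vskip6pt\noindent{\bf (A) The spectral theorem.}
Let $\mathcal H_m$ be the space of square-integrable functions of weight $2m$ orthogonal to the constants. On it $\Delta$ is self-adjoint, with domain $\{f:\Delta f\in L^2\}$. The cuspidal subspace has a basis of eigenfunctions obtained by raising or lowering Maass forms and (anti)holomorphic forms. Their eigenvalues lie among the numbers $\frac14+r_k^2$ and $\ell(1-\ell)$ with $\ell\ge6$ an integer. If $\Pi$ is the projection onto this subspace, then for $f\in\mathcal H_m$
\[
\langle f,F\rangle=\langle\Pi f,F\rangle+\frac1{4\pi i}\int_{(\frac12)}\big\langle f,E_m(w)\big\rangle\big\langle E_m(w),F\big\rangle\,dw ,
\]
and $\Delta$ acts on the continuous part as multiplication by $w(1-w)$.

\vskip6pt\noindent{\bf (B) Hecke operators.}
Let $\mathbf T_hf(g)=h^{-1/2}\sum_\alpha f(\alpha g)$, where $\alpha$ runs over the integer matrices of determinant $h$ modulo $\mathrm{SL}(2,\mathbb Z)$ on the left. The norm of $\mathbf T_h$ on $\mathcal H_m$ is $\ll h^{\theta+\eta}$, uniformly in $m$. This follows from (A), using the definition of $\theta$ for Maass forms, Deligne's bound \cite{De} for holomorphic forms, and the divisor bound for Eisenstein series.

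\vskip6pt\noindent{\bf (C) Eisenstein series.}
The series $E_m(w)$ continues meromorphically, and on $\re(w)=\frac12$ it equals $E_m(1-w)$ times a scalar of modulus one. For $h\ge1$, the coefficient of $e(hx)$ in $E_m(n(x)a(y),w)$ is
\[
a_m(h,w)\,W_{m,w-\frac12}(4\pi hy),\qquad
a_m(h,w)=\frac{(-1)^m\pi^wh^{w-1}\sigma_{1-2w}(h)}{\Gamma(w+m)\,\zeta(2w)},
\]
where $W$ is the Whittaker function. In $\re(w)>0$ the function $(w-1)\zeta(2w)E_m(g,w)$ is holomorphic, and on the fundamental domain it grows at most polynomially in $m$ and $y$, locally uniformly in $w$. (To see the uniformity in $m$, write $2y^{-w}\zeta(2w)E_m(n(x)a(y),w)$ as the sum of $|v|^{-2w}(|v|/v)^{2m}$ over $0\ne v\in\mathbb Zz+\mathbb Z$. Replace each term by its mean over the period cell centered at $v$. The error is $|v|^{-2\re(w)-2}$ times a polynomially bounded factor, and the resulting integral is continued in polar coordinates.) Consequently the series in \eqref{Z} continues $(w-1)\zeta(2w)Z_0(w,F)$ holomorphically to $\re(w)>0$.

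\vskip6pt\noindent{\bf (D) Two Mellin transforms.}
Write $\mathcal K_j(y)=K_{i\mathfrak r_j}(2\pi y)$. This function is real, and positive for large $y$. Both $\mathcal K_j(y)$ and $y\mathcal K_j'(y)$ are $\ll e^{-y}$ on $(0,\infty)$. For $\sigma>0$ and real $r$ we have \cite[6.576.4, 7.621.11]{GR}
\begin{align}
\mathcal G(s):=\int_0^\infty\mathcal K_1(y)\mathcal K_2(y)\,y^{s-1}dy
&=\frac{\prod_{\pm,\pm}\Gamma\left(\frac12(s\pm i\mathfrak r_1\pm i\mathfrak r_2)\right)}{8\pi^s\,\Gamma(s)},\label{KK}\\
\int_0^\infty e^{-\frac y2}W_{m,ir}(y)\,y^{s-1}dy
&=\frac{\Gamma(s+\frac12+ir)\,\Gamma(s+\frac12-ir)}{\Gamma(s+1-m)}.\label{W}
\end{align}
In particular $\mathcal G$ has neither zeros nor poles in $\sigma>0$.

\section{\large\bf Overview of the proof}

With the classical choice $F=\overline{\Phi_1}\Phi_2$, the integral $Z_h(s,F)$ equals $\mathcal G(s)L_h(s)$ up to a holomorphic error. This is enough for the continuation and the residues. It is poorly suited to bounds, because $\mathcal G(s)$ decays like $e^{-\pi|t|/2}$, and the same decay must then be extracted from every other term. Triple product bounds and hypergeometric functions serve that purpose in \cite{GHH}.

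For the bounds we therefore change $F$. Averaging $\Phi_1$ along the horocycle flow multiplies its Bessel function by a factor of our choice. We choose a factor that cancels the oscillation $y^{it}$ in \eqref{KK}, so that $\mathcal G(s)$ is replaced by the integral of a nonnegative function. We also translate both forms along the geodesic flow, so that $F$ consists essentially of weights $O(|t|)$. Each weight is then handled by the bound for the resolvent of a self-adjoint operator. The spectral estimate is proved in \S\ref{spec}, the function $F$ is studied in \S\ref{geom}, and the two are combined in \S\ref{proof}. Proposition \ref{poles} is proved in \S\ref{left} and is not needed for Theorem \ref{main}.

The separate devices are not new. The resolvent identity for Poincar\'e series is Selberg's \cite{Se}, and Goldfeld and Sarnak \cite{GS} used it to bound the Kloosterman zeta function. Varying the vectors in a shifted convolution problem, so as to avoid triple products, is the method of Blomer and Harcos \cite{BH}, who build on work of Motohashi and of Venkatesh. Test vectors that move with a large parameter, estimated through the translation invariance of norms, appear in \cite{BR1,BR2,MV}. Our contribution is a choice of $F$ for which these devices give the exponents of \cite{GHH}.

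\section{\large\bf The spectral side}\label{spec}

\begin{proposition}{\bf (Continuation and bound for $Z_h(s,F)$)}\label{specprop}
Let $F$ be admissible and $h\ge1$. Then Theorem \ref{main}{\rm(a)} holds with $Z_h(s,F)$ and $Z_h^\flat(s,F)$ in place of $L_h(s)$ and $L_h^\flat(s)$. For $s\in S_\eta$ and $T=1+|t|$,
\begin{equation}\label{Zbound}
Z_h^\flat(s,F)\ll h^{\frac12-\sigma+\theta+\eta}\,T^{\frac12}\left(\|F\|+T^{-2}\|\partial_\vartheta^2F\|\right),
\end{equation}
with a constant independent of $F$.
\end{proposition}

\begin{proof}
We may assume $0<\sigma<2$.

\step{Step 1: The resolvent.}
Termwise differentiation gives, for $\sigma>1$,
\[
\big(\Delta-s(1-s)\big)P_{h,m}(s)=4\pi h\,(s-m)\,P_{h,m}(s+1).
\]
By (A), the spectrum of $\Delta$ on $\mathcal H_m$ lies in $(-\infty,-30]\cup[\frac14,\infty)$. Hence
\[
Q_m(s):=4\pi h\,(s-m)\,\big(\Delta-s(1-s)\big)^{-1}P_{h,m}(s+1)
\]
is a holomorphic $\mathcal H_m$-valued function off the line $\sigma=\frac12$, and it equals $P_{h,m}(s)$ for $\sigma>1$. On $S_\eta$ the distance from $s(1-s)$ to the spectrum is $\gg T$. This follows from $|\operatorname{Im}s(1-s)|=|t(2\sigma-1)|$ if $|t|\ge1$, and from compactness if $|t|\le1$. So the resolvent has norm $\ll T^{-1}$.

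Next, $\mathbf T_hP_{1,m}(s+1)=h^{s+\frac12}P_{h,m}(s+1)$. Indeed, modulo $\Gamma_\infty$ and sign, the integer matrices of determinant $h$ are the $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\gamma$ with $a,d>0$, $ad=h$, $b\bmod d$ and $\gamma\in\Gamma_\infty\backslash\Gamma$, and the sum over $b$ vanishes unless $d=1$. Since $P_{1,m}(s+1)$ is uniformly bounded, (B) gives
\[
\|Q_m(s)\|\ll h^{\frac12-\sigma+\theta+\eta}\left(1+|m|/T\right)\qquad(s\in S_\eta).
\]
By the Cauchy--Schwarz inequality and Parseval's identity in $\vartheta$,
\begin{align*}
\sum_m\left(1+\tfrac{|m|}T\right)\|F_m\|
&\le\Big(\sum_m\left(1+\tfrac{|m|}T\right)^{-2}\Big)^{\frac12}\Big(\sum_m\left(1+\tfrac{|m|}T\right)^4\|F_m\|^2\Big)^{\frac12}\\
&\ll T^{\frac12}\left(\|F\|+T^{-2}\|\partial_\vartheta^2F\|\right).
\end{align*}
Thus $Y(s):=\sum_m\langle Q_m(s),F_m\rangle$ satisfies the bound \eqref{Zbound}. The same estimates show that the series converges locally uniformly for $\sigma\ne\frac12$. So $Y$ is holomorphic there, and $Y(s)=Z_h(s,F)$ for $\sigma>1$. It remains to continue $Y$ from the right across $\sigma=\frac12$, to locate the poles on that line, and to show that the continuation is $Y+\kappa_hZ_0$.

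\step{Step 2: Crossing the critical line.}
By (A) we have $Y=\mathcal D+\mathcal C$, where $\mathcal D(s)=\sum_m\langle\Pi Q_m(s),F\rangle$ and $\mathcal C$ is the continuous part. The cuspidal eigenvalues lie in a discrete set independent of $m$, and the norm of the cuspidal resolvent is at most the reciprocal of the distance from $s(1-s)$ to that set. Hence $\mathcal D$ is meromorphic in $0<\sigma<2$, with at most simple poles at the points $\frac12\pm ir_k$ and no others.

Since $w(1-w)-s(1-s)=(s-w)(s+w-1)$, we have
\[
\mathcal C(s)=\frac1{4\pi i}\int_{(\frac12)}\frac{N(s,w)\,dw}{(s-w)(s+w-1)},\qquad
N(s,w)=\sum_mA_m(s,w)\big\langle E_m(w),F\big\rangle,
\]
where $A_m(s,w)=4\pi h(s-m)\langle P_{h,m}(s+1),E_m(w)\rangle$. By the inequalities of Cauchy--Schwarz and Bessel, $\sum_m\int|A_m(s,w)\langle E_m(w),F\rangle|\,|dw|$ is locally bounded in $\sigma>0$. Unfolding and \eqref{W} give
\[
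A_m(s,w)=(4\pi h)^{1-s}\,a_m(h,1-w)\,\frac{\Gamma(s+w)\,\Gamma(s+1-w)}{\Gamma(s-m)} .
\]
By the reflection formula, $1/(\Gamma(s-m)\Gamma(1-w+m))$ grows at most polynomially in $m$. By (C), $\langle E_m(w),F\rangle$ decays faster than any power of $m$. As $\zeta$ has no zeros of real part $1$, it follows that $N(s,w)$ is holomorphic for $\sigma>0$ and $w$ in an open neighborhood $U$ of the critical line. On the diagonal the dependence of $A_m$ on $m$ disappears:
\[
A_m(s,s)=\frac{(2\pi)^{2-2s}\,\Gamma(2s)\sin(\pi s)}{\pi\,\zeta(2-2s)}\,\sigma_{1-2s}(h)=(2s-1)\,\kappa_h(s),
\]
by the reflection formula and the functional equation of $\zeta$. Therefore
\begin{equation}\label{diag}
N(s,s)=(2s-1)\,\kappa_h(s)\,Z_0(s,F).
\end{equation}

The functional equation in (C) gives $N(s,1-w)=N(s,w)$. Partial fractions then yield
\[
(2s-1)\,\mathcal C(s)=\frac1{2\pi i}\int_{(\frac12)}\frac{N(s,w)}{s-w}\,dw .
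\]
Take a small closed disc in $U$ centered on the critical line, and replace its vertical diameter in the path by the left semicircle. For $\sigma>\frac12$ the integral is unchanged. The new integral is holomorphic for $s$ inside the disc, and in the left half of the disc it exceeds the old one by $N(s,s)$. By \eqref{diag}, the continuation of $\mathcal C$ from the right is $\mathcal C+\kappa_hZ_0$, as required.

Finally, division by $2s-1$ creates no pole at $s=\frac12$. Since $a_m(h,\frac12)=0$, the integrand $N(\frac12,w)/(\frac12-w)$ is regular at $w=\frac12$. It is odd under $w\mapsto1-w$, so its integral vanishes.
\end{proof}

\section{\large\bf The geometric side}\label{geom}

\begin{definition}{\bf (The test function $F_{M,T}$)}
Let $T\ge1$. Let $M$ be either the constant $1$ or an even function in $C_c^\infty(\mathbb R)$ with $|M|\le1$. Write $M(\xi)=\int e(u\xi)\,d\mu(u)$, so that $\mu$ is the unit mass at $0$ or has a Schwartz density. Put $F_{M,T}=\overline{v_1}\,v_2$, where
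\[
v_1(g)=\int_{\mathbb R}\Phi_1\Big(g\cdot\frac{u+i}T\Big)\,d\mu(u),\qquad v_2(g)=\Phi_2\Big(g\cdot\frac iT\Big).
\]
In particular $F_{1,1}=\overline{\Phi_1}\Phi_2$.
\end{definition}

\begin{lemma}{\bf (Size of the test function)}\label{norm}
The function $F_{M,T}$ is admissible. If $M^{(\ell)}\ll T^\ell$ for $0\le\ell\le4$, then $\|\partial_\vartheta^jF_{M,T}\|\ll T^j$ for $0\le j\le2$.
\end{lemma}

\begin{proof}
Put $b=a(1/T)n(u)$, so that $b\cdot i=(u+i)/T$. Applying $\partial_\vartheta$ to $g\mapsto\Phi(gb)$, where $\Phi$ is $\Phi_1$ or $\Phi_2$, amounts to taking the Lie derivative of $\Phi$ in the direction
\[
b^{-1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}b=T\begin{pmatrix}u/T^2&1+(u/T)^2\\-1/T^2&-u/T^2\end{pmatrix}.
\]
Hence
\begin{equation}\label{deriv}
\partial_\vartheta^j\big[\Phi(gb)\big]=T^j\sum_{\ell=0}^{2j}(u/T)^\ell\,\Psi_{j,\ell}(gb),
\end{equation}
where $\Psi_{j,\ell}$ is independent of $u$ and is a combination, with coefficients $O_j(1)$, of finitely many fixed Lie derivatives of $\Phi$. Lie derivatives of a cusp form are bounded and decay rapidly in the cusp. So every $\partial_\vartheta^jv_1$ is bounded and every $\partial_\vartheta^jv_2$ decays rapidly, which proves admissibility. Taking $u=0$ also gives $\sup|\partial_\vartheta^jv_2|\ll T^j$.

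The right translations by $n(u)$ form a one-parameter unitary group on $L^2(\Gamma\backslash G)$. By the spectral theorem for such a group, every finite measure $\nu$ satisfies
\[
\Big\|\int\Psi\big(\,\cdot\,n(u)\big)\,d\nu(u)\Big\|\le\|\Psi\|\,\sup_\xi\Big|\int e(u\xi)\,d\nu(u)\Big| .
\]
For $d\nu=(u/T)^\ell d\mu$ the last integral is $(2\pi iT)^{-\ell}M^{(\ell)}(\xi)\ll1$. Right translation by $a(1/T)$ is also unitary, so \eqref{deriv} gives $\|\partial_\vartheta^jv_1\|\ll T^j$ for $j\le2$. Now apply Leibniz's rule.
\end{proof}

For $\sigma>0$ and real $\delta\ne-1$ put
\[
J(s,\delta)=|1+\delta|^{\frac s2}\int_0^\infty M(\xi)\,\mathcal K_1(\xi)\,\mathcal K_2(|1+\delta|\xi)\,e^{-2\pi T|\delta|\xi}\,\xi^{s-1}\,d\xi .
\]

\begin{proposition}{\bf (Relating $Z_h$ to $L_h$)}\label{geomprop}
For $h\ge0$ and $\sigma>1$,
\begin{equation}\label{relation}
T^{1-s}Z_h(s,F_{M,T})=J(s,0)\,L_h(s)+\mathcal R_h(s).
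\end{equation}
Here $\mathcal R_0=0$. For $h\ge1$ the function $\mathcal R_h$ is holomorphic in $\sigma>0$, and uniformly in $M$ and $T$,
\[
\mathcal R_h(s)\ll\big(h(T+|s|)\big)^{1-\sigma+\eta}\qquad(\eta\le\sigma\le1+\eta).
\]
\end{proposition}

\begin{proof}
We first show that, for $\sigma$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{J}
J(s,\delta)-J(s,0)\ll\min\big(1,\,(T+|s|)|\delta|\big).
\end{equation}
Put $\beta=|1+\delta|$. Since $(\beta\xi)^{\sigma/2}\mathcal K_2(\beta\xi)\ll1$, taking absolute values gives $J(s,\delta)\ll\int_0^\infty e^{-\xi}\xi^{\sigma/2-1}d\xi\ll1$. This suffices if $|\delta|>\frac12$. If $|\delta|\le\frac12$, the mean value theorem gives
\[
\beta^{\frac s2}-1\ll|s\delta|,\qquad\mathcal K_2(\beta\xi)-\mathcal K_2(\xi)\ll|\delta|,\qquad e^{-2\pi T|\delta|\xi}-1\ll T|\delta|\xi,
\]
and \eqref{J} follows.

Since $n(x)a(y)\cdot\frac{u+i}T=x+\frac{uy}T+\frac{iy}T$, we have
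\[
v_1(n(x)a(y))=\sum_{n\ne0}C_1(n)\,(y/T)^{\frac12}\,M(ny/T)\,\mathcal K_1(|n|y/T)\,e(nx),
\]
and there is a similar expansion of $v_2$, without the factor $M$. Insert both in \eqref{Z}, integrate over $x$, and substitute $y=T\xi/|n|$. This gives
\[
T^{1-s}Z_h(s,F_{M,T})=\sum_{n\ne0,-h}C_1(n)C_2(n+h)\,|n(n+h)|^{-\frac s2}\,J(s,h/n).
\]
The interchange of sum and integral is justified by \eqref{RS} and the absolute bound for $J$ above. Thus \eqref{relation} holds with
\[
\mathcal R_h(s)=\sum_{n\ne0,-h}C_1(n)C_2(n+h)\,|n(n+h)|^{-\frac s2}\,\big(J(s,h/n)-J(s,0)\big).
\]
By \eqref{J} this series converges locally uniformly in $\sigma>0$. For $h\ge1$ put $H=h(T+|s|)$. Since $|n(n+h)|^{1/2}\le2\max(|n|,H)$, we have
\[
\min(1,H/|n|)\ll H^\alpha|n(n+h)|^{-\frac\alpha2}\qquad(0\le\alpha\le1).
\]
Take $\alpha=1-\sigma+\eta$ and apply \eqref{J} and \eqref{RS}.
\end{proof}

\section{\large\bf Proof of Theorem \ref{main}}\label{proof}

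\step{Step 1: Continuation and residues.}
Take $M=1$ and $T=1$, so that $F=\overline{\Phi_1}\Phi_2$ and $J(s,0)=\mathcal G(s)$. Then \eqref{relation} reads
\begin{equation}\label{classical}
L_h(s)=\frac{Z_h(s,F)-\mathcal R_h(s)}{\mathcal G(s)},\qquad L_0(s)=\frac{Z_0(s,F)}{\mathcal G(s)}.
\end{equation}
Part (a) now follows from Proposition \ref{specprop}.

As $F$ has weight zero, the poles of $Z_h$ on the critical line are those of $\mathcal D(s)=\sum_k\langle Q_0(s),\phi_k\rangle\langle\phi_k,F\rangle$. Unfolding, \eqref{W}, and the identity $W_{0,ir}(4\pi hy)=2\sqrt{hy}\,K_{ir}(2\pi hy)$ give
\[
\langle Q_0(s),\phi_k\rangle=\frac{c_k(h)}{2\sqrt h}\,(4\pi h)^{1-s}\,\frac{\Gamma(s-\frac12+ir_k)\,\Gamma(s-\frac12-ir_k)}{\Gamma(s)} .
\]
By the duplication formula, the residue of this at $s=\frac12+ir$, $r=\pm r_k$, is $\frac12(\pi h)^{-ir}\Gamma(ir)c_k(h)$. Multiplying by $\langle\phi_k,F\rangle/\mathcal G(\frac12+ir)$ proves (c).

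\step{Step 2: The bounds.}
Fix a nonzero smooth function $V$ with $0\le V\le1$, supported in a compact subinterval of $(0,\infty)$ on which $\mathcal K_1\mathcal K_2>0$. Given a point $s=\sigma+it\in S_\eta$, take
\[
T=1+|t|,\qquad M(\xi)=|\xi|^{-it}\,V(|\xi|).
\]
With $M$ and $T$ held fixed, \eqref{relation} extends by continuation to the right half-plane. Evaluating it at the given point, for $h$ and for $0$, we find
\[
J(s,0)\,L_h^\flat(s)=T^{1-s}Z_h^\flat(s,F_{M,T})-\mathcal R_h(s).
\]
At this point
\[
J(s,0)=\int_0^\infty V(\xi)\,\mathcal K_1(\xi)\,\mathcal K_2(\xi)\,\xi^{\sigma-1}\,d\xi\gg1 .
\]
Also $M^{(\ell)}\ll_\ell T^\ell$. Hence \eqref{Zbound}, Lemma \ref{norm} and Proposition \ref{geomprop} give
\begin{equation}\label{basic}
\boxed{\,L_h^\flat(s)\ll h^{\frac12-\sigma+\theta+\eta}\,T^{\frac32-\sigma}+(hT)^{1-\sigma+\eta}\qquad(s\in S_\eta).\,}
\end{equation}

To deduce (b) we may assume $\eps<\frac12$, and we put $\eta=\eps/2$. Weyl's law in the form
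\[
\#\{k:r_k\le R\}=\tfrac1{12}R^2-\tfrac2\pi R\log R+cR+O(R/\log R)
\]
(see \cite[Chapter 11]{He}) shows that $r_{k+1}-r_k\to0$. So for large $|t|$ the hypothesis of (b) forces $|\sigma-\frac12|\ge\eta$. The first case of (b) is then contained in \eqref{basic}. For $\sigma\ge1+\eta$ we have $L_h(s)\ll1$ by \eqref{RS}.

There remains the strip $\frac12+\eta\le\sigma\le1+\eta$, where we use convexity, as in \cite{GHH}. By \eqref{basic}, $L_h$ has polynomial growth in this strip and is $\ll h^\theta T+(hT)^{1/2}$ on its left edge. It is $\ll1$ on the right edge. The three lines theorem, applied to $w\mapsto L_h(w)e^{(w-s)^2}$, gives
\[
L_h(s)\ll\big(h^\theta T+(hT)^{\frac12}\big)^{2(1-\sigma+\eta)}\ll(h^\theta T)^{2(1-\sigma+\eta)}+(hT)^{1-\sigma+\eta}.
\]
This completes the proof of Theorem \ref{main}.\qed

\section{\large\bf Proof of Proposition \ref{poles}}\label{left}

In $0<\sigma<\frac12$ the function $\kappa_h(s)$ has neither zeros nor poles. Indeed, $\zeta$ does not vanish in $-1<\re(w)<0$, and the product formula for $\sigma_w(h)$ shows that its zeros lie on $\re(w)=0$. By Theorem \ref{main}(a), the functions $L_h$ and $L_0$ therefore have the same poles in this strip. So it is enough to prove (i) and (ii) for $L_0$.

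\step{Proof of (i).}
Let $E^*(z)$ be the value of $\zeta(2w)E_0(z,w)$ at $w=\rho/2$. This is an even real-analytic function of polynomial growth, and by (C) its first Fourier coefficient is not zero. Hence $E^*\Phi_1$ is nonzero, odd and square-integrable. An odd function has constant term zero, so $E^*\Phi_1$ lies in the closed span of the odd $\phi_k$. Choose $\Phi_2$ among them with $\langle E^*\Phi_1,\Phi_2\rangle\ne0$. By \eqref{classical}, this inner product is the value of $\zeta(2s)\mathcal G(s)L_0(s)$ at $s=\rho/2$. Thus $L_0$ has a pole there.

\step{Proof of (ii).}
Here $\zeta(2s)L_0(s)$ is a nonzero constant multiple of $D(s)=\zeta(s)L(s,\mathrm{sym}^2\Phi_1)$, whose second factor is the L-function of a cusp form on $\mathrm{GL}(3)$ \cite{GJ}. For $\re(s)=\frac12$, the integrals over $1\le t\le R$ of the squared moduli of the two factors are $O(R^{1+\eps})$ and $O(R^{3/2+\eps})$. These are the standard bounds from the approximate functional equation; a stronger form of the second is proved in \cite{DLY}. By concavity of the logarithm,
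\begin{equation}\label{log}
\int_1^R\log|D(\tfrac12+it)|\,dt\le\big(\tfrac14+o(1)\big)R\log R .
\end{equation}

Suppose that $L_0$ has only finitely many poles in $\frac15<\sigma<\frac3{10}$. By the Riemann--von Mangoldt formula and the Bohr--Landau theorem \cite[Chapter IX]{Ti}, $\zeta(2s)$ has $(\frac1\pi+o(1))R\log R$ zeros in this strip with $1\le t\le R$, counted with multiplicity. Then $D$ has at least as many, up to $O(1)$. By its functional equation, $D$ has as many again with $\sigma>\frac7{10}$. Littlewood's lemma \cite[\S9.9]{Ti} shows that the left side of \eqref{log} is at least
\[
2\pi\cdot\tfrac15\cdot\big(\tfrac1\pi+o(1)\big)R\log R=\big(\tfrac25+o(1)\big)R\log R,
\]
a contradiction.

\step{Proof of (iii).}
As in \S\ref{proof}, we need only consider $\eps<\sigma\le\frac12-\frac\eps2$ with $|t|$ large. There $\sigma_{1-2s}(h)\ll h^{1-2\sigma+\eps}$, and $|\zeta(2s-1)|\gg|s|^{3/2-2\sigma}$ by the functional equation. The convexity bound for the Rankin--Selberg L-function is $\zeta(2s)L_0(s)\ll|s|^{2-2\sigma+\eps}$. So if $|\zeta(2s)|\ge|s|^{-1/2}$, then
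\[
\kappa_h(s)L_0(s)\ll h^{1-2\sigma+\eps}|s|^{1+\eps}
=(h|s|)^\eps\,\big(h^{\frac12-\sigma}|s|^{\frac32-\sigma}\big)^{2\sigma}\,\big((h|s|)^{1-\sigma}\big)^{1-2\sigma}.
\]
A weighted geometric mean of two positive numbers is at most their sum, so this is within the bound of Theorem \ref{main}(b). On the Riemann hypothesis, $1/\zeta(w)\ll|w|^{\delta}$ for every $\delta>0$ when $\re(w)\ge\frac12+2\eps$ \cite[\S14.2]{Ti}. Together with the functional equation, this gives the last assertion.\qed

\end{document}
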